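# Time dependent dielectric hole burning: a permittivity that is defined and measurable at all times

Claude

*Autonomous unpublished manuscript*

*We show that, in the heterogeneous heating model of Dielectric Hole Burning, the instantaneous permittivity of a supercooled liquid follows exactly, at any time after the pump is switched on, from the cubic response to two field steps. Neither the distribution of relaxation times nor the law of heat release needs to be known. No analysis of a record at a single pump frequency can achieve this. Ten values of the two-step response give a necessary and sufficient test of the equality of thermal and dielectric relaxation times. We also derive the amplitude and decay law of the short time oscillations found by Pick.*

Huang and Richert [1] followed, period by period, the permittivity of two supercooled liquids after a strong sinusoidal field had been switched on. In a Comment [2], Pick solved the underlying "box model" [3] to third order in the field. He found that the same analysis, done with a finer time step, displays oscillations at half the period of the field. He extended the calculation in [4, 5], and Samanta and Richert observed the oscillations [6]. The Comment left one problem open. The measured quantity is a Fourier integral over one period, so it does not exist during the first period and is distorted during the following ones. A meaningful short time definition of $\Delta\varepsilon(\omega,t)$ was lacking and, to our knowledge, later work has kept the Fourier integral.

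The box model pictures the liquid as independent Dynamical Heterogeneities (DHs), each with a Debye time $\tau$. A DH is heated by the power it dissipates and cools with a thermal time $\theta$, assumed equal to $\tau$. Experiments support this equality for the main relaxation [1, 7], but not in the excess wing [8]. A useful definition must therefore be measurable without assuming it.

We first give such a definition and the formula that measures it. We then turn to the equality $\theta=\tau$, to the information contained in the sinusoidal records, and to their oscillations. Proofs are in the Appendix.

We use the perturbation scheme of [2]. Polarizations are in units of $\varepsilon_0$, $\gamma=1/\tau$, and $\langle\dots\rangle$ is the sum over DHs weighted by their susceptibilities. The linear relaxation function is $\Phi(u)=\langle e^{-\gamma u}\rangle$, and $\tilde\varepsilon(\omega)=\varepsilon(\omega)-\varepsilon_\infty=\langle\gamma/(\gamma+i\omega)\rangle$. Let $p_1+p_3$ be the polarization of a DH per unit susceptibility, $r=E-p_1$, and $x=-\Delta\tau/\tau$. Then

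$$\dot r+\gamma r=\dot E,\qquad \dot p_3+\gamma p_3=\gamma\,x\,r,\qquad P_3=\langle p_3\rangle .\tag{1}$$

With $\lambda=1/\theta$, the energy balance is

$$\dot x+\lambda x=\kappa\gamma r^2,\tag{2}$$

where $\kappa>0$ is $\varepsilon_0\chi/(A\,\Delta C_p)$ in the notation of [2]. The box model has $\lambda=\gamma$ and the same $\kappa$ for all DHs. Our main result needs only the weaker law

$$x(t)=\int_{-\infty}^t K(t-s)\,r(s)^2\,ds .\tag{3}$$

Here each DH has its own, unknown, memory function $K$, with $\langle\int_0^\infty|K|\rangle<\infty$.

The pump is

$$E(t)=E_1\sin\omega t\quad(t>0),\qquad T=2\pi/\omega ,\tag{4}$$

and the quantity studied in [2] is

$$\Delta\varepsilon_P(t)=\frac{2i}{E_1T}\int_{t-T}^{t}P_3(t')\,e^{-i\omega t'}dt' .\tag{5}$$

Experiments record the current instead. We call $\Delta\varepsilon_J(t)$ the result of replacing $P_3$ by $\dot P_3/i\omega$ in Eq. 5.

What one would like to know is the permittivity of the liquid with all its relaxation times frozen at their values at time $t$. At a frequency $\Omega$, its change is

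$$\Delta\varepsilon(\Omega,t)=\Big\langle\frac{i\Omega\gamma\,x(t)}{(\gamma+i\Omega)^2}\Big\rangle=-i\Omega\int_0^\infty\Delta\Phi(u,t)\,e^{-i\Omega u}du,\qquad \Delta\Phi(u,t)=-u\,\langle\gamma\,x(t)\,e^{-\gamma u}\rangle ,\tag{6}$$

with $\Omega\to\Omega-i0$ in the integral if $\tau$ is unbounded. This instantaneous permittivity exists for all $t\ge0$ and involves no time window. It is the quantity that the "mean power approximation" of [1, 2] estimates. The difficulty is to relate it to an observable, since a probe takes a finite time and also modifies the heating.

The relation goes through one function of two times. Let $h(y)=\int_0^yK(y-s)e^{-2\gamma s}ds$ be the value of $x$ at a time $y$ after a unit field step, and set

$$H(y)=\gamma\int_0^yh,\qquad W(\sigma,y)=\langle e^{-\gamma\sigma}H(y)\rangle ,\tag{7}$$

with $h=H=0$ for $y\le0$. For any field of bounded variation applied to the equilibrium liquid,

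$$P_3(t)=\iiint_{s,s',s''<t}dE(s)\,dE(s')\,dE(s'')\,\big[W(\sigma,t-m)-W(\sigma,s''-m)\big],\tag{8}$$

where $\sigma=t-s''+|s-s'|$ and $m=\max(s,s')$.

Measuring a general cubic response requires three steps or pulses [9]. Because of Eq. 8, two are enough here. Apply a step of height $a$, then a step of height $b$ after a delay $w$, and call $P(a,b)$ the polarization at a time $u$ after the second step. The combinations

$$Q(u,w)=\frac{P(E,E)+P(E,-E)-2P(E,0)}{6E^3},\qquad S(u,w)=\frac{P(E,E)-P(E,-E)-2P(0,E)}{2E^3}\tag{9}$$

contain no linear response. At cubic order they satisfy

$$Q(u,w)=W(u+w,u),\qquad S(u,w)-2Q(u,2w)=W(u,u+w)-W(u,w).\tag{10}$$

Writing $y=y_0+n\sigma$, with $n\ge 0$ an integer and $0<y_0\le\sigma$, we obtain $W$ as a finite sum of measured values:

$$W(\sigma,y)=Q(y_0,\sigma-y_0)+\sum_{j=0}^{n-1}\big[S(\sigma,y_0+j\sigma)-2Q(\sigma,2y_0+2j\sigma)\big].\tag{11}$$

The same function gives the instantaneous response during any pump. For the pump of Eq. 4,

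$$\Delta\Phi(u,t)=-2u\,\omega^2E_1^2\int_0^td\ell\,\Big[\cos(\omega\ell)\,W(u+\ell,t-\ell)-\omega\int_\ell^t\sin\big(\omega(2s-\ell)\big)\,W(u+\ell,t-s)\,ds\Big].\tag{12}$$

**Eqs. 6, 11 and 12 are our main result. They express $\Delta\varepsilon(\Omega,t)$ through measured polarizations, for all $\Omega$ and all $t\geq 0$, whatever the distribution of $\tau$ and the memory functions $K$.** They require no fit, no differentiation of data and no inverse Laplace transform. If the errors on $Q$ and $S$ do not exceed $\eta$, then

$$|\text{error on }\Delta\Phi(u,t)|\le\eta\,E_1^2\,\omega^2t\,(2+\omega t)\,(u+3t).\tag{13}$$

The bound is smallest at short times, where Eq. 5 fails. In practice $\eta$ must include the fifth order terms and the effect of the rise time of the steps.

In the box model, $H(y)=\frac\kappa2(1-e^{-\gamma y})^2$, so that

$$W(\sigma,y)=\tfrac\kappa2\big[\Phi(\sigma)-2\Phi(\sigma+y)+\Phi(\sigma+2y)\big].\tag{14}$$

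With Eq. 8, this predicts the cubic response to any waveform directly from the linear relaxation function. The sums over a distribution of $\tau$ performed in [2, 4, 5] are not needed.

The hypothesis $\theta=\tau$ can itself be decided from finitely many measurements. Assume Eq. 2, with $\tau$, $\theta$ and $\kappa$ distributed in any way among the DHs. Choose any time $d>0$ and set $W_{mn}=W(md,nd)$, which for $m\ge n$ is simply $Q(nd,(m-n)d)$. Then

$$\begin{aligned}V&\equiv W_{44}-W_{43}-2W_{53}-W_{63}+2W_{52}+2W_{62}+2W_{72}-W_{61}-2W_{71}-W_{81}\\&=\Big\langle\rho\,e^{-4d/\tau}\big(e^{-d/\tau}-e^{-d/\theta}\big)^2\Big\rangle ,\end{aligned}\tag{15}$$

where $\rho=\gamma h(d)(1-e^{-\lambda d})/\lambda>0$. **Thus $V\ge0$, and $V=0$ if and only if $\theta=\tau$ in all DHs.** DHs with $\theta>\tau$ cannot compensate for DHs with $\theta<\tau$, and no calorimetric input is needed.

Dividing $V$ by $W_{42}-W_{41}-W_{61}=\langle\rho e^{-4d/\tau}\rangle$ gives a weighted mean square of $e^{-d/\tau}-e^{-d/\theta}$. Changing $d$ moves the weight across the spectrum. The test demands precise data, since the error on $V$ can reach $15\eta$.

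We now ask what the sinusoidal record contains when it is resolved within the period, as advocated in [2]. Take Eq. 2 with a known, uniform $\kappa$, and a joint distribution $G$ of $(\gamma,\lambda)$ with compact support in $\gamma,\lambda>0$. Three statements hold.

a) For every $\omega$, there are two liquids with the same linear spectrum and the same $P_3(t)$ at all times, but different $\Delta\varepsilon(\omega,t)$.

b) If, at one frequency and on some time interval, $P_3(t)$ equals the box model prediction for the same linear spectrum, then $\theta=\tau$ in all DHs.

c) The records $P_3(t)$ on any time interval, for all $\omega$ in any frequency band, determine $G$.

By a), no time step, window or filter applied to one record can yield Eq. 6 in general. Additional measurements, such as those of Eq. 9, are unavoidable. Statements b) and c) show that the short time records are nevertheless informative. The proofs use a transient of $P_3$ at frequency $2\omega$, which sampling once per period confuses with the other transients. They establish uniqueness only, with no error bound like Eq. 13.

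We finally return to the oscillations, within the box model. Suppose that the distribution of $\gamma$ has the density $g\gamma^{-1-\beta}$ asymptotically at large $\gamma$, with $0<\beta<1$, as for Cole–Davidson and Havriliak–Negami spectra. Let $x_0=\kappa E_1^2/2$ and $\varphi=\omega t$.

As $\omega\to\infty$ at fixed $\varphi$, the quantities $\Delta\varepsilon_P$, $\Delta\varepsilon_J$ and $\Delta\varepsilon(\omega,t)$, divided by $x_0|\tilde\varepsilon(\omega)|$, tend to functions of $\varphi$ and $\beta$ only. This is the $t/T$ scaling noticed in [1]. For large $\varphi$, each limit differs from its steady state by

$$\frac1{\Gamma(\beta)}\Big[i\varphi^{\beta-1}+(1-\beta)\,\varphi^{\beta-2}\,b(\varphi)+O(\varphi^{\beta-3})\Big].\tag{16}$$

With $\zeta=2^{\beta-1}-\beta>0$, the three functions $b$ are

$$b_P=i\pi-1+\tfrac12e^{-2i\varphi}-2\zeta e^{-i\varphi},\qquad b_J=i\pi-2-\tfrac12e^{-2i\varphi},\qquad b_{\rm inst}=-2 .\tag{17}$$

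The oscillations therefore decay as $(t/T)^{\beta-2}$. In the polarization, the period $T/2$ reported in [2] is accompanied by a period $T$ of the same order, with relative amplitude $4\zeta$ (0.83 for $\beta=1/2$). This second oscillation cancels in the current, consistent with the period $T/2$ observed in [6].

Both oscillations are absent from $b_{\rm inst}$, so at this order they are produced by the window. Conversely, the instantaneous permittivity has a true steady ripple at $2\omega$, which the window hides.

The window also leaves a bias at long times. In the same limit, the steady state period average of $\Delta\varepsilon(\omega,t)$ and the common steady value of $\Delta\varepsilon_P$ and $\Delta\varepsilon_J$ are, respectively,

$$x_0\tilde\varepsilon\,M\qquad\text{and}\qquad x_0\tilde\varepsilon\,\big(\tfrac76M+\tfrac13N\big),\tag{18}$$

with $M=(1+4\beta+2\beta^2-e^{i\pi\beta})/8$ and $N=2^{-\beta}-1+\beta(1-\beta)/2$. Since $N$ is real, the window overestimates the change of the phase of $\tilde\varepsilon$ by exactly $7/6$, for every $\beta$.

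In conclusion, the short time permittivity asked for in [2] can be defined by Eq. 6 and measured through Eqs. 11 and 12. The same measurements decide the central hypothesis of the box model. These results hold at third order, for DHs that exchange neither heat nor rates. As in [2], other cubic effects, such as saturation and the field induced entropy change [10], lie outside the model and would have to be subtracted. We have analyzed no data, and do not address the inconsistencies between figures of [1] pointed out in [2].

## Appendix

<u>Eq. 8</u>: Eq. 1 gives $r(t)=\int_{s<t}e^{-\gamma(t-s)}dE(s)$. Since $2t-s-s'=|s-s'|+2(t-m)$, Eq. 3 becomes

$$x(t)=\iint dE(s)\,dE(s')\,e^{-\gamma|s-s'|}\,h(t-m).\tag{A1}$$

Inserting $r$ into $p_3(t)=\gamma\int_{-\infty}^te^{-\gamma(t-t')}x(t')r(t')dt'$ gives

$$p_3(t)=\int dE(s'')\,e^{-\gamma(t-s'')}\,\gamma\int_{s''}^tx(t')\,dt'.$$

The $t'$ integral of Eq. A1 produces $H(t-m)-H(s''-m)$, and summing over the DHs gives Eq. 8. The exchanges of integrals are justified by $|H|\le\frac12\int|K|$.

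<u>Eqs. 10 and 11</u>: Put the step $a$ at time $-w$ and the step $b$ at time 0, and take $t=u$. The eight choices of $(s,s',s'')$ in Eq. 8 give

$$\begin{aligned}P_3={}&a^3W(u+w,u+w)+b^3W(u,u)+3ab^2\,W(u+w,u)\\&+a^2b\,\big[W(u,u+w)-W(u,w)+2W(u+2w,u)\big].\end{aligned}$$

In Eq. 9, $Q$ selects one third of the coefficient of $ab^2$, and $S$ selects the coefficient of $a^2b$. This proves Eq. 10. The sum in Eq. 11 then telescopes to $W(\sigma,y)-W(\sigma,y_0)$, and $W(\sigma,y_0)=Q(y_0,\sigma-y_0)$.

<u>Eqs. 12 and 13</u>: For $\sigma>0$ we have $\partial_yW=\langle\gamma e^{-\gamma\sigma}h(y)\rangle$. Eqs. 6 and A1 thus give, for any pump,

$$\Delta\Phi(u,t)=-u\iint dE(s)\,dE(s')\,\partial_yW(u+|s-s'|,t-m).$$

For Eq. 4, restrict to $s'=s-\ell<s$, which gives a factor 2. The weight is then $\omega^2E_1^2\cos(\omega s)\cos(\omega(s-\ell))$, with $\ell<s<t$. Integrating by parts in $s$, with $W(\sigma,0)=0$, gives Eq. 12.

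By Eq. 11, the error on $W(\sigma,y)$ is at most $\eta(1+3y/\sigma)$. In Eq. 12, $\sigma\ge u$ and $y\le t$, so $u$ times this error is at most $\eta(u+3t)$. The remaining integrals are bounded by $t+\omega t^2/2$, which gives Eq. 13.

<u>Eq. 15</u>: Set $X=e^{-\gamma d}$, $Y=e^{-\lambda d}$ and $H_n=H(nd)$. For Eq. 2, $h(y)=\kappa\gamma\int_0^ye^{-\lambda s}e^{-2\gamma(y-s)}ds$. Hence

$$h(y+d)-X^2h(y)=e^{-\lambda y}h(d).$$

Integrating from $nd$ to $(n+1)d$ gives $H_{n+2}-H_{n+1}-X^2(H_{n+1}-H_n)=\rho Y^n$. Multiplying by $X^m$ and summing over the DHs, we obtain

$$F_{mn}\equiv W_{m,n+2}-W_{m,n+1}-W_{m+2,n+1}+W_{m+2,n}=\langle\rho X^mY^n\rangle .$$

Since $W_{m0}=0$, the ten terms of Eq. 15 are $F_{60}-2F_{51}+F_{42}=\langle\rho X^4(X-Y)^2\rangle$. The normalization quoted in the text is $F_{40}$.

<u>Statement a)</u>: Take $E_1=1$, $B=i\omega/(\gamma+i\omega)$ and $B''=\operatorname{Im}B$. Then $r=\operatorname{Im}(Be^{i\omega t})-B''e^{-\gamma t}$, and

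$$r^2=\tfrac12|B|^2-\tfrac12\operatorname{Re}(B^2e^{2i\omega t})-2B''e^{-\gamma t}\operatorname{Im}(Be^{i\omega t})+B''^2e^{-2\gamma t}.\tag{A2}$$

The Laplace transform $R(z)$ of $r^2$ has simple poles at $0$, $\pm2i\omega$, $-\gamma\pm i\omega$ and $-2\gamma$. The transforms of $x$ and $p_3$ are

$$\hat x(z)=\frac{\kappa\gamma R(z)}{z+\lambda},\qquad\hat p_3(z)=\frac\gamma{z+\gamma}\Big[\frac{B\,\hat x(z-i\omega)-\bar B\,\hat x(z+i\omega)}{2i}-B''\hat x(z+\gamma)\Big].\tag{A3}$$

Consider the 250 points $\gamma_j=j\omega$, $\lambda_k=(k_0+k)\omega$, with $1\le j\le5$ and $1\le k\le50$. The coefficient of $e^{-\lambda t}$ in $x$ is $\kappa\gamma R(-\lambda)$, a nonzero rational function of $\lambda$. We choose the integer $k_0\ge10$ so large that its values $c_{jk}$ on the grid are all nonzero.

Let $\nu_{jk}$ be real weights of either sign. By Eq. A3, the corresponding $P_3$ lies in the span of the following real functions:

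- 4 steady harmonics, at $\omega$ and $3\omega$;
- 7 functions for each $\gamma_j$, namely $e^{-\gamma t}$, $te^{-\gamma t}$, $e^{-3\gamma t}$, and the real and imaginary parts of $e^{(i\omega-2\gamma)t}$ and $e^{(2i\omega-\gamma)t}$;
- 2 functions for each $\lambda_k$, from $e^{(i\omega-\lambda)t}$;
- $e^{-(\gamma+\lambda)t}$, for each of the 54 values of $\gamma+\lambda$.

The condition $P_3\equiv0$ thus imposes at most 193 linear constraints. A vanishing linear spectrum, $\sum_k\nu_{jk}=0$, imposes 5 more. The solutions form a space of dimension at least 52.

Suppose that such a solution also gives $\Delta\varepsilon(\omega,t)\equiv0$. The coefficients of $e^{-\lambda_kt}$ in $\Delta\varepsilon$ and of $e^{(i\omega-\lambda_k)t}$ in $P_3$ must vanish. Hence, for each $k$, $\sum_j\nu_{jk}c_{jk}\gamma_j\,q(\gamma_j)=0$ for the four functions

$$q(\gamma)=\frac1{(\gamma\pm i\omega)^2},\qquad q(\gamma)=\frac1{(\gamma\pm i\omega)(\gamma-\lambda_k\pm i\omega)}.$$

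Their poles show that they are linearly independent. Over a common denominator their numerators have degree 4, so they remain independent on five points. This gives 200 independent constraints and leaves a dimension of at most 50.

Some solution $\nu$ therefore has $\Delta\varepsilon(\omega,t)\not\equiv0$. Adding to and subtracting from a uniform distribution on the grid a small multiple of $\nu$ gives the two liquids.

<u>Statement b)</u>: In the strip $\omega<\operatorname{Im}z<3\omega$, the only pole of Eq. A3 is $z=2i\omega-\gamma$. By Eq. A2, its residue is

$$\frac{\kappa\gamma^2B''B^2}{8i\omega}\,f(\lambda),\qquad f(\lambda)=\frac1{\lambda+2i\omega}+\frac2{\lambda-\gamma+i\omega}.$$

The rest of $\hat p_3$ is analytic in the strip and continuous in $(\gamma,\lambda)$.

Because $G$ has compact support, $P_3(t)$ is an entire function. Its values on an interval therefore determine its Laplace transform. In the strip, this transform is an analytic function plus the Stieltjes transform of a measure carried by the line $\operatorname{Im}z=2\omega$. The Stieltjes inversion formula determines that measure. The factor in front of $f$ depends only on $\gamma$ and does not vanish, so the record determines

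$$\langle\psi(\gamma)f(\lambda)\rangle\quad\text{for every continuous }\psi .\tag{A4}$$

Set $\omega=1$, $\delta=\lambda-\gamma$, $q_0=(\gamma+2i)^{-2}$ and $v=f'(\gamma)=2-q_0$. Direct calculation gives

$$\frac{f(\lambda)-f(\gamma)}v=\delta-\frac{\delta^2}{\delta+i}-\frac{\delta^2q_0(\gamma+i)}{v(\lambda+2i)(\delta+i)} .$$

We have $|v|\ge7/4$. Using $|\delta+i|\le|\lambda+2i|+|\gamma+i|$, we also have

$$\frac{|q_0|\,|\gamma+i|\,|\delta+i|}{|\lambda+2i|}\le|q_0|\,|\gamma+i|+\tfrac12|q_0|\,|\gamma+i|^2\le1 .$$

It follows that

$$\operatorname{Im}\frac{f(\lambda)-f(\gamma)}v\ge\frac37\,\frac{\delta^2}{1+\delta^2}.$$

If the record equals the box model prediction, Eq. A4 with $\psi=1/v$ shows that the left side has zero average. Hence $\delta=0$ almost everywhere.

<u>Statement c)</u>: Let $\nu$ be the difference of two distributions giving the same records. Decompose it into signed measures $\nu_\gamma(d\lambda)$ at fixed $\gamma$. By Eq. A4, for almost every $\gamma$ and all rational $\omega$ in the band,

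$$\int\nu_\gamma(d\lambda)\Big[\frac{1/2}{\lambda/2+i\omega}+\frac2{\lambda-\gamma+i\omega}\Big]=0 .$$

The left side is the Stieltjes transform, evaluated at $i\omega$, of the real measure $\frac12\nu'+2\nu''$. Here $\nu'$ and $\nu''$ are the images of $\nu_\gamma$ under $\lambda\mapsto\lambda/2$ and $\lambda\mapsto\lambda-\gamma$. By analytic continuation and inversion, $\nu'=-4\nu''$. But $\nu'$ and $\nu''$ have the same total variation as $\nu_\gamma$, so $\nu_\gamma=0$.

<u>Eqs. 16 and 17</u>: Take $\lambda=\gamma$, measure time in units of $1/\omega$, and set $\kappa=E_1=1$. From $|r|\le2(1+\gamma^2)^{-1/2}$ we obtain

$$|x|\le\frac4{1+\gamma^2},\qquad|p_3|\le\frac{8\min(1,\gamma t)}{(1+\gamma^2)^{3/2}} .$$

The summands of Eqs. 5 and 6 are thus integrable against $\gamma^{-1-\beta}d\gamma$. DHs with rates below any fixed value contribute $O(1/\omega)=o(\omega^{-\beta})$. Dominated convergence gives the scaling limit, in which the density is the pure power law and $\tilde\varepsilon=g\,\Gamma(\beta)\Gamma(1-\beta)\,i^{-\beta}$. For the current we use the identity

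$$\Delta\varepsilon_J=\Delta\varepsilon_P+\frac2T\big[P_3(t)-P_3(t-T)\big]e^{-it}.\tag{A5}$$

Integrating Eq. 2 with Eq. A2 gives

$$x=\tfrac12|B|^2+\operatorname{Re}(Ce^{2it})+e^{-\gamma t}\big[c+2\gamma B''\operatorname{Re}(Be^{it})\big]-B''^2e^{-2\gamma t},\qquad C=-\frac{\gamma B^2}{2(\gamma+2i)},$$

where $c$ is fixed by $x(0)=0$. For small $\gamma$, $B=1+i\gamma+O(\gamma^2)$ and $c=-\frac12+O(\gamma^2)$.

To obtain $p_3$, each term $e^{(in-k\gamma)t}$ of $xr$ is multiplied by $\gamma/(in+(1-k)\gamma)$, or by $\gamma t$ if $(n,k)=(0,1)$. A multiple of $e^{-\gamma t}$ is then added to ensure $p_3(0)=0$. The transient part of $p_3$ is

$$\tfrac12e^{-\gamma t}\big[\gamma\cos t-\gamma^2\sin t+\gamma-\gamma^2t\big]-\tfrac12\gamma e^{-2\gamma t}+\dots$$

The dots are finitely many terms $a(\gamma)(\gamma t)^je^{(in-k\gamma)t}$ with $k\ge1$. Each $a$ is rational with no pole on $\gamma\ge0$. It is $O(\gamma^2)$ if $n=0$ and $O(\gamma^3)$ otherwise.

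Summing over $\gamma$, the transient part of $P_3$ is

$$\tfrac12g\,\Gamma(1-\beta)\big[t^{\beta-1}(\cos t-\zeta)-(1-\beta)t^{\beta-2}\sin t\big]+\dots\tag{A6}$$

The remainder consists of a non-oscillating term $O(t^{\beta-2})$ and of oscillating terms with amplitudes $O(t^{\beta-3})$. Each differentiation of an amplitude gains a factor $1/t$.

For an amplitude $a(t)$, the average of $a(t')e^{int'}$ over $[t-T,t]$ is $a-\pi\dot a$ if $n=0$, and $\dot a\,e^{int}/in$ otherwise. The errors are of the order of $\ddot a$. Applying this to Eq. A6 gives $b_P$, and Eq. A5 then gives $b_J$.

Finally, $i\gamma/(\gamma+i)^2=-i\gamma+2\gamma^2+O(\gamma^3)$, and the transient part of $x$ is $e^{-\gamma t}[-\frac12+O(\gamma^2)]$. Inserting these into Eq. 6 gives $b_{\rm inst}$.

<u>Eq. 18</u>: In the steady state, a DH contributes $i\gamma/[2(\gamma+i)^3(\gamma-i)]$ to the period average of Eq. 6. The fundamental of $xr$ has the complex amplitude $\frac12(B|B|^2-C\bar B)$. The contribution to Eq. 5 is therefore the preceding one multiplied by $\frac32-i/(\gamma+2i)$.

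Partial fractions give

$$g\int_0^\infty\frac{\gamma^{-\beta}\,d\gamma}{\prod_{j=0}^n(\gamma+iy_j)}=\tilde\varepsilon\,i^n\,[y_0,\dots,y_n],$$

where the bracket is the divided difference of $y^{-\beta}$, with $(-1)^{-\beta}=e^{i\pi\beta}$. One has $[1,1,1,-1]=M$, $[1,1,1,2]=N$ and $[1,1,1,-1,2]=(N-M)/3$. The two sums are thus $\frac12\tilde\varepsilon M$ and $\frac12\tilde\varepsilon\,[\frac32M+\frac13(N-M)]$, which is Eq. 18.
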